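\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\KK}{\mathbf K}
\newcommand{\Ktr}{\mathbf K_{\rm 2tr}}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\Rank}{\operatorname{Rank}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\conc}{{}^\frown}
\newcommand{\rt}{{\langle\rangle}}

\title{Abelian groups and the Karp complexity of pseudo-elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laskowski and Shelah showed that the independence property prevents a
pseudo-elementary class from being controlled. We find a second obstruction, a
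chain of subgroups in a definable abelian group, which makes the Karp complexity
unbounded already at $\aleph_1$. Thus no controlled pseudo-elementary class
contains an ordered field or a nontrivially valued field, and a complete theory of
modules has a controlled pseudo-elementary class of models exactly when it is
superstable. We also show that their bound $\omega$ for doubly transitive linear
orders holds at every cardinal and is attained. Under GCH we compute the exact
value at every cardinal.
\end{abstract}

\maketitle

\section{Introduction}

An unstable class has too many models to be classified up to isomorphism, but it may
admit a classification up to a coarser equivalence. Laskowski and Shelah \cite{LS1}
call a class $\KK$ \emph{controlled} if, for each cardinal $\lambda$, its members fall
into only a set of $L_{\infty,\lambda}$-equivalence classes. Equivalently, each of the
Karp complexities $KC_\lambda(\KK)$ is an ordinal. They proved that the
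pseudo-elementary class $\Ktr$ of doubly transitive linear orders is controlled, with
$KC_{\mu^+}(\Ktr)\le\omega$ for uncountable $\mu$, and that a pseudo-elementary class
with the $\omega$-independence property is not. In \cite{LS2} they obtained the latter
conclusion from the independence property alone.

The class of all dense linear orders is not controlled, so the first of these results
shows that one can gain control by passing to the reducts of an expansion. Call a
complete theory \emph{controllable} if some nonempty pseudo-elementary class of its
models is controlled. By \cite{LS2} a controllable theory does not have the
independence property, and it is natural to hope for the converse.

Our main result shows that the converse fails for many of the standard examples.
Theorem~\ref{main} says that $KC_{\aleph_1}(\KK)=\infty$ whenever a member of the
pseudo-elementary class $\KK$ defines an abelian group with a \emph{separated chain} of
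subgroups (Definition~\ref{chain}). The languages may have any size, and $\aleph_1$
cannot be lowered. It follows that no theory interpreting a nontrivial ordered group
is controllable. This covers real closed fields, Presburger arithmetic, the $p$-adic
fields and algebraically closed valued fields. There are stable examples too, such as
the free abelian group of infinite rank and the imperfect separably closed fields. For
modules, for fields of finite dp-rank, and for countable theories with NDIDIP and
without the finite cover property, we determine exactly which theories are
controllable (Theorem~\ref{exact}).

We also sharpen the structure theorem of \cite{LS1}. Theorem~\ref{orders} gives
$KC_\lambda(\Ktr)\le\omega$ for every $\lambda$, with equality at a proper class of
cardinals. Under GCH the value at an uncountable $\lambda$ is $2$ if $\lambda$ is
$\aleph_1$, inaccessible or of countable cofinality, and is $\omega$ otherwise. The two
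results meet in ordered fields. Their underlying orders have Karp complexity at most
$\omega$, but once addition is retained no first-order expansion can impose a bound.

The proof of Theorem~\ref{main} adjoins sums of series along the branches of a tree.
This device is familiar from black box constructions of abelian groups \cite{CG}, and
chains of definable abelian groups were isolated in \cite{LS3} with Karp complexity in
mind. The difficulty in a pseudo-elementary class is that the model must also be closed
under unknown Skolem functions. We handle all of them at once with an ultrafilter
obtained from the Hales--Jewett theorem.

We have not characterized the controllable theories in general. In particular, we show
that a controllable o-minimal theory of a dense order is trivial, but we do not know
the converse. We also do not know the value of $KC_{\aleph_2}(\Ktr)$ when CH fails.

\section{Controlled classes}

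A \emph{pseudo-elementary class} is the class of $L$-reducts of the models of a
first-order theory $T_1$ in a language containing $L$. \emph{Definable} means definable
in $L$, allowing parameters and imaginaries. We begin with the rank from \cite{LS1}.

\begin{defn}
Let $\FF_\lambda(M,N)$ be the set of partial elementary maps from $M$ to $N$ of size
less than $\lambda$. Every such $f$ has $\Rank(f)\ge0$. At a limit $\alpha$,
$\Rank(f)\ge\alpha$ means $\Rank(f)\ge\beta$ for all $\beta<\alpha$. We put
$\Rank(f)\ge\alpha+1$ if every subset of $M$ of size less than $\lambda$ lies in the
domain, and every such subset of $N$ lies in the range, of an extension of $f$ of rank
at least $\alpha$.

The ordinal $KC_\lambda(M)$ is the least $\alpha$ for which every
$f\in\FF_\lambda(M,M)$ of rank at least $\alpha$ has rank at least $\alpha+1$, and hence
rank $\infty$. We write $KC_\lambda(\KK)$ for the supremum of these ordinals over
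$M\in\KK$, which may be $\infty$.
\end{defn}

Restricting a map does not lower its rank. By \cite[Proposition~2.4]{LS1},
$KC_\lambda(\KK)<\infty$ if and only if $\KK$ has only a set of
$L_{\infty,\lambda}$-equivalence classes. In particular, if $KC_\lambda(\KK)=\infty$,
then the same holds at all larger cardinals.

Let $\des(\alpha)$ be the tree of finite, strictly decreasing sequences of ordinals
below $\alpha$. We write $|\eta|$ for the length of a sequence $\eta$, $\eta|k$ for its
restriction, and $\eta^-$ for its immediate predecessor. The next lemma is a variant of
\cite[Proposition~4.3]{LS1}.

\begin{lemma}\label{criterion}
Let $\phi_n(\bar x_0,\dots,\bar x_n)$, $n<\omega$, be $L_{\infty,\aleph_1}$-formulas
in countable tuples of variables. Call a finite or infinite sequence of tuples a
\emph{path} if each of its initial segments of length $n+1$ satisfies $\phi_n$. Suppose
that for every $\alpha$ there are $M\in\KK$ and tuples $\bar a_\eta$,
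$\eta\in\des(\alpha)$, such that each $(\bar a_{\eta|0},\dots,\bar a_\eta)$ is a path,
but no infinite path begins with $\bar a_\rt$. Then $KC_{\aleph_1}(\KK)=\infty$.
\end{lemma}

\begin{proof}
Define $\theta^n_\beta$ recursively as
$\phi_n\wedge\bigwedge_{\gamma<\beta}\exists\bar x_{n+1}\,\theta^{n+1}_\gamma$. Let
$o(M)$ consist of those $\beta$ for which some tuple of $M$ satisfies
$\neg\theta^0_\beta\wedge\bigwedge_{\gamma<\beta}\theta^0_\gamma$. This is a set, and it
depends only on the $L_{\infty,\aleph_1}$-theory of $M$. In the structure supplied for
$\alpha$, the tuple $\bar a_\rt$ satisfies $\theta^0_\alpha$. It fails some
$\theta^0_\beta$, since the tree of paths beginning with it is well-founded. So $o(M)$
has an element above $\alpha$, and the sets $o(M)$, $M\in\KK$, form a proper class.
\end{proof}

\section{Doubly transitive linear orders}

A dense linear order without endpoints belongs to $\Ktr$ if all of its intervals
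$[a,b]$, $a<b$, are isomorphic. Clearly $KC_{\aleph_0}(\Ktr)=0$. In this section
$\lambda$ is uncountable, and \emph{small} means of size less than $\lambda$. Our upper
bounds recast the argument of \cite[Section~3]{LS1}, with closed sets in place of the
decomposition trees that were adapted there from \cite{DS}.

For arbitrary linear orders $P,Q$, define the rank of a small order-preserving map as
above, using order-preserving maps throughout. For dense orders without endpoints this
changes nothing. Write $P\equiv_\alpha Q$ if the empty map has rank at least $\alpha$.
If $\nu=(A^-,A^+)$ is a cut of $A\subseteq P$, possibly with an empty side, let
$P(\nu)=\{x\in P:A^-<x<A^+\}$. We shall constantly use two standard facts, both proved
by induction on $\alpha$.
\begin{itemize}
\item If $P=\sum P_i$, $Q=\sum Q_i$, and $f_i$ is a map from $P_i$ to $Q_i$ of rank at
least $\alpha$, then $\bigcup f_i$ has rank at least $\alpha$, provided it is small.
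\item A small map $f$ has rank at least $\alpha$ if and only if
$P(\nu)\equiv_\alpha Q(f\nu)$ for all cuts $\nu$ of its domain.
\end{itemize}

Fix $I\in\Ktr$, and let $\bar I$ be its Dedekind completion, including $\pm\infty$. A
\emph{piece} is a convex subset of $I$. It is \emph{open} if it is nonempty and has no
least or greatest element. For $x\in\bar I$, the pieces $(a,x)$ with $a\in I$ and $a<x$
are all isomorphic. So we may define $x\sim^-_\alpha y$ to mean
$(a,x)\equiv_\alpha(b,y)$. Define $\sim^+_\alpha$ symmetrically, using intervals to the
right. If $(a,x)$ and $(b,y)$ both have countable cofinality, then they are isomorphic.

\begin{lemma}\label{ends}
Let $P,Q$ be infinite pieces and $\alpha\ge2$. Then $P\equiv_\alpha Q$ if and only if
they agree on having a least element, agree on having a greatest element, and satisfy
$\inf P\sim^+_\alpha\inf Q$ and $\sup P\sim^-_\alpha\sup Q$.
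\end{lemma}

\begin{proof}
For sufficiency, split both pieces at an interior point. For necessity we may assume
$\alpha=\beta+1$. Maps of positive rank preserve emptiness of cuts, and hence preserve
least and greatest elements. Let $a$ be interior to $P$ and let $C\subseteq(a,\sup P)$
be small. Choose $g$ of rank at least $\beta$ on $C\cup\{a\}$, together with $\max P$
if it exists. Then $g|C$ has rank at least $\beta$ as a map from $(a,\sup P)$ to
$(g(a),\sup Q)$. The remaining cases are symmetric.
\end{proof}

Let $P,Q$ be open pieces and let $A\subseteq P$ be small. Write $\bar A$ for the closure
of $A\cup\{\inf P,\sup P\}$ in $\bar I$. An order-preserving $f:A\to Q$ is
\emph{faithful} if $P(\nu)$ is infinite exactly when $Q(f\nu)$ is. Maps of positive
rank are faithful. The complementary intervals of $\bar A$ in $P$ are the interiors of
the infinite sets $P(\nu)$. Hence a faithful $f$ extends to an order isomorphism
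$\bar f$ from $\bar A$ onto the closure of $f(A)\cup\{\inf Q,\sup Q\}$, and $\bar f$ is
continuous.

\begin{defn}
A closed set $D\subseteq\bar A$ containing $\inf P$ and $\sup P$ is an \emph{$A$-club}
if, whenever $d\in D$ is a limit of $A$ from one side and has uncountable cofinality on
that side, $d$ is a limit of $D$ from that side.
\end{defn}

The usual interleaving of $\omega$-sequences shows that a countable intersection of
$A$-clubs is an $A$-club. Also, if $j,j':\bar A\to\bar I$ are continuous, strictly
increasing and agree at both endpoints, then they agree on an $A$-club. Indeed, suppose
that $j(d)=j'(d)$ and that $A$ approaches $d$ from below with uncountable cofinality.
Starting arbitrarily close to $d$, choose $a_0<a_1<\cdots<d$ in $A$ with
$j(a_{k+1})>j'(a_k)$ and $j'(a_{k+1})>j(a_k)$. The two maps agree at $\sup a_k<d$.

Given a faithful $f$, call $x\in\bar A$ \emph{$\alpha$-good} if the following hold:
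\begin{itemize}
\item $x\sim^-_\alpha\bar f(x)$, unless $x=\inf P$;
\item $x\sim^+_\alpha\bar f(x)$, unless $x=\sup P$;
\item $x\in P$ if and only if $\bar f(x)\in Q$.
\end{itemize}

\begin{lemma}\label{repair}
If some $A$-club $D$ consists of $\alpha$-good points, then there is a map $A\to Q$ of
rank at least $\alpha$.
\end{lemma}

\begin{proof}
The order $P$ is the sum of the points of $D\cap P$ and the complementary intervals of
$D$. The closed set $\bar f(D)$ decomposes $Q$ in the same way. So it suffices to treat
one complementary interval $(d,d')$.

If $A$ is cofinal in $(d,d')$, then that interval has countable cofinality, because $D$
is an $A$-club. By continuity so does $(\bar f(d),\bar f(d'))$. If $A$ is not cofinal,
cut off a final interval $(b,d')$ missing $A$, and cut off any final interval
$(b',\bar f(d'))$ on the other side. These two are $\equiv_\alpha$. Treat the left ends
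in the same way, leaving infinite middle parts. On each side, the two middle parts
either both have an endpoint or both have countable cofinality. They are therefore
isomorphic, and we map $A\cap(d,d')$ by an isomorphism between them.
\end{proof}

\begin{prop}\label{step}
Let $P\equiv_\alpha Q$ be open pieces. Then $P\equiv_{\alpha+1}Q$ in each of the
following cases:
\begin{enumerate}
\item $\alpha=\omega$;
\item $\alpha=2$ and $\lambda=\aleph_1$;
\item $\alpha=2$ and $\lambda$ is a strong limit with $\cf\lambda\in\{\omega,\lambda\}$.
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry it suffices to verify the hypothesis of Lemma~\ref{repair} for each small
$A\subseteq P$.

(1) For $n\ge2$ choose $f_n:A\to Q$ of rank at least $n$. Every $x\in\bar A$ is
$n$-good for $f_n$. On a side from which $A$ approaches $x$, this follows by summing
over cuts. On any other side it follows from Lemma~\ref{ends}. The condition on
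membership holds because corresponding cuts agree on having least and greatest
elements. Now take $f=f_2$, and let $D$ be an $A$-club on which all the $\bar f_n$
agree.

(2) Take $f$ of positive rank. As $A$ is countable, $\{\inf P,\sup P\}$ is an $A$-club.
Its points are $2$-good by Lemma~\ref{ends}.

(3) Take $f$ of positive rank. To each $x\in\bar A$ that is not $2$-good we assign a
small \emph{witness}, contained in $P$ or in $Q$. If $x\in P$ and $\bar f(x)\notin Q$,
it is $\{x\}$. If there are $a\in P$ and a small $C\subseteq(a,x)$ admitting no map of
positive rank into an interval $(b,\bar f(x))$, it is $C\cup\{a\}$. Every other failure
arises from one of these by exchanging $P$ with $Q$ or left with right, and we choose
the witness accordingly.

The set $\bar A$ is small, since $\lambda$ is a strong limit. Hence there are small sets
$X_n$ and $Y_n$, $n<\omega$, with $A\subseteq X_n\subseteq P$ and
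$f(A)\subseteq Y_n\subseteq Q$, such that each witness lies in one of them. (When
$\cf\lambda=\omega$, group the witnesses by size.) Choose $g_n:X_n\to Q$ and
$h_n:Y_n\to P$ of positive rank. There is an $A$-club $D$ on which
$\bar g_n=\bar f$ and $\bar h_n\circ\bar f$ is the identity, for all $n$.

Suppose that $x\in D$ has a witness, say in $X_n$. It is not $\{x\}$, since then
$\bar f(x)=g_n(x)\in Q$. So assume it is $C\cup\{a\}$ as above, and regard
$g_n|(X_n\cap(a,x))$ as a map from $(a,x)$ to $(g_n(a),\bar f(x))$. All its cuts but the
last are cuts of $g_n$. The last is either empty on both sides, or comes from a pair of
corresponding infinite cuts of $g_n$ by deleting any greatest elements. Such a deletion
does not change which orders embed in an infinite piece. So this map has positive rank,
and so does its restriction to $C$, a contradiction. The other cases are symmetric.
\end{proof}

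For lower bounds we need doubly transitive orders with prescribed cuts.

\begin{lemma}\label{field}
For each nonempty linear order $R$ there is an ordered field $I$ with a convex subset
$\sum_{r\in R}I_r$, where each $I_r$ has cofinality and coinitiality $\omega$.
\end{lemma}

\begin{proof}
Order $\Gamma=\bigoplus_{r\in R}\mathbb Qe_r$ by the sign of the nonzero coefficient of
largest index. Let $I$ be the fraction field of $\mathbb Q[t^\Gamma]$, ordered by
leading coefficients. Let $I_r$ consist of the positive elements whose degree is
positive and has largest index $r$. The elements $t^{ne_r}$ are cofinal in $I_r$, and
the elements $t^{e_r/n}$ are coinitial.
\end{proof}

For convex $X\subseteq R$ put $\widehat X=\sum_{r\in X}I_r$. All the $I_r$ and their
reverses are isomorphic, so $\widehat X$ depends only on the order type of $X$. If $X$
has a first and a last element, then $\widehat X\cong I_r$.

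\begin{prop}\label{lower}
Suppose that $\omega<\cf\lambda<\lambda$, or that $\lambda=\mu^+$ with
$\mu=2^{<\mu}>\aleph_0$. Then the order $I$ of some ordered field has
$KC_\lambda(I)\ge\omega$.
\end{prop}

\begin{proof}
We define a linear order $F$, some of whose elements are called \emph{slots}, such that
\begin{itemize}
\item[$(*)$] every small set of slots is covered by pairwise disjoint closed intervals
of $F$ whose endpoints are not slots.
\end{itemize}

\smallskip\noindent\textbf{Case 1.} $\omega<\kappa=\cf\lambda<\lambda$.
Let $\lambda_i$, $i<\kappa$, be uncountable regular cardinals increasing to $\lambda$.
Let $F=1+\sum_{i<\kappa}\lambda_i^*$, where ${}^*$ denotes reversal. The slots are the
nonzero limit ordinals in each $\lambda_i^*$. A set of fewer than $\lambda_j$ slots is
covered by $1+\sum_{i\le j}\lambda_i^*$ together with one closed final interval of each
later summand. This gives $(*)$.

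\smallskip\noindent\textbf{Case 2.} $\lambda=\mu^+$.
Let $F$ consist of the sequences from $\omega_1$ of length at most $\mu$. The slots are
those of length $\mu$, so there are $\mu$ other elements. Let $F_\eta$ be the set of
extensions of $\eta$, including $\eta$. Order $F$ so that, for $|\eta|<\mu$,
\[
F_\eta=\{\eta\}+\sum_{\xi<\omega_1}F_{\eta\conc\xi}
\]
when $|\eta|$ is even, while these summands occur in the opposite order when $|\eta|$
is odd. Given slots $z_\gamma$, $\gamma<\mu$, choose distinct even
$\beta_\gamma<\mu$. The interval $[z_\gamma|\beta_\gamma,\,z_\gamma|(\beta_\gamma+1)]$
contains $z_\gamma$. If two of these intervals meet, the one with the smaller
$\beta_\gamma$ contains the other. The maximal ones witness $(*)$.

\smallskip
In either case, let $F(X)$ result from $F$ by replacing each slot with a copy of $X$.
Define orders, each isomorphic to its reverse, by $R_0=1$,
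$R'_0=\omega_1^*+\omega_1$, and
\[
R_{n+1}=F(R_n)^*+F(R_n),\qquad R'_{n+1}=F(R'_n)^*+F(R'_n).
\]
Apply Lemma~\ref{field} to $R=\sum_n(1+R_n+1+R'_n)$. We prove by induction that
\begin{enumerate}
\item[(i)] $\widehat{R_n}\equiv_n\widehat{R'_n}$;
\item[(ii)] $\sup\widehat{R_n}\not\sim^-_\infty\sup\widehat{R'_n}$.
\end{enumerate}
For $n=0$, (i) is vacuous and (ii) holds because the cofinalities are $\omega$ and
$\omega_1$. Assume both for $n$, and put $P=\widehat{F(R_n)}$ and
$Q=\widehat{F(R'_n)}$.

Given a small subset of $P$ or $Q$, cover the slots that it meets as in $(*)$. Each
covering interval gives isomorphic pieces of $P$ and $Q$, and so does each remaining
element that is not a slot. The remaining slots give $\equiv_n$ pieces that miss the
set. Summing, we get $P\equiv_{n+1}Q$, and (i) follows for $n+1$.

Suppose that (ii) fails for $n+1$. As $F$ has a first element, which is not a slot,
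Lemma~\ref{ends} gives $P\equiv_\infty Q$.

In Case~1 we use the following observation. Suppose that $x\sim^-_\infty y$, and that
$(x_\xi)$ and $(y_\xi)$ are continuous increasing sequences converging to $x$ and $y$,
of the same uncountable regular length below $\lambda$. Then
$x_\xi\sim^+_\infty y_\xi$ for a club of $\xi$. To see this, pick
$a_\xi\in(x_\xi,x_{\xi+1})$ and map these points, cofinally below $y$, by some $f$ of
rank $\infty$. For a club of limit $\xi$ we have $\sup_{\zeta<\xi}f(a_\zeta)=y_\xi$,
and Lemma~\ref{ends} applies to the cut just below $a_\xi$. By the observation, for
some $i$ the pieces of $P$ and $Q$ arising from $\lambda_i^*$ have
$\sim^+_\infty$-equivalent infima. By its mirror image, the pieces arising from some
slot of $\lambda_i^*$ have $\sim^-_\infty$-equivalent suprema. This contradicts (ii)
for $n$.

In Case~2 choose, for each $\eta$ that is not a slot, points $a_\eta\in P$ and
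$a'_\eta\in Q$ in the summands indexed by $\eta$. The set $A$ of all $a_\eta$ is small,
and $g:a_\eta\mapsto a'_\eta$ is faithful. Let $f:A\to Q$ have rank $\infty$, and let
$D$ be an $A$-club on which $\bar f=\bar g$. Let $e(\eta)$ be the supremum of the piece
of $P$ arising from $F_\eta$ if $|\eta|$ is even, and its infimum if $|\eta|$ is odd.

We build a slot $z$ with $e(z|\gamma)\in D$ for all $\gamma\le\mu$. To begin,
$e(\rt)=\sup P\in D$. If $e(\eta)\in D$ and $|\eta|<\mu$, then $A$, and hence $D$,
approaches $e(\eta)$ from within the piece arising from $F_\eta$. So $D$ meets the
continuous $\omega_1$-sequence $e(\eta\conc\xi)$, which converges to $e(\eta)$. At a
limit $\gamma$, the point $e(z|\gamma)$ is the infimum of the points $e(z|\beta)$ for
even $\beta<\gamma$, so it lies in $D$.

The copy of $\widehat{R_n}$ at $z$ is a whole cut of $A$, with supremum $e(z)$. The
corresponding cut of $f(A)$ has supremum $\bar f(e(z))=\bar g(e(z))$, which is the
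supremum of the copy of $\widehat{R'_n}$ at $z$. By Lemma~\ref{ends} this again
contradicts (ii) for $n$. The induction is complete.

Finally, let $n\ge1$ and choose a small cofinal subset of $\widehat{R_{n+1}}$ with a
least element. By (i) it has a map $f$ of rank at least $n$ into
$\widehat{R'_{n+1}}$, and the image is cofinal. View $f$ as a map from $I$ to $I$. The
two first cuts are isomorphic. So are the two last cuts, being final segments of $I$ of
countable coinitiality. Thus $f$ still has rank at least $n$. By (ii) its rank is not
$\infty$, so $KC_\lambda(I)>n$.
\end{proof}

\begin{theorem}\label{orders}
For every uncountable $\lambda$ we have $2\le KC_\lambda(\Ktr)\le\omega$.
\begin{enumerate}
\item The value is $2$ if $\lambda=\aleph_1$, or if $\lambda$ is a strong limit with
$\cf\lambda\in\{\omega,\lambda\}$.
\item The value is $\omega$ if $\omega<\cf\lambda<\lambda$, or if $\lambda=\mu^+$ with
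$\mu=2^{<\mu}>\aleph_0$.
\end{enumerate}
Under GCH these cases exhaust the uncountable cardinals.
\end{theorem}

\begin{proof}
Let $\alpha$ be as in Proposition~\ref{step} and let $f\in\FF_\lambda(I,I)$ have rank at
least $\alpha$. Corresponding finite cuts are isomorphic. Corresponding infinite cuts
are $\equiv_{\alpha+1}$, by Lemma~\ref{ends} and Proposition~\ref{step} applied to
their interiors. Hence $\Rank(f)\ge\alpha+1$, which gives the upper bounds. In
$\mathbb Q$, an isomorphism from $(-\infty,0)$ onto $(-\infty,\sqrt2)$ has rank exactly
$1$, so the value is at least $2$. Proposition~\ref{lower} supplies the rest.
\end{proof}

\section{Separated chains}

We now turn to the main theorem. The subgroups in the following definition are not
required to be definable.

\begin{defn}\label{chain}
Let $G$ be an abelian group definable in a structure $N$. A \emph{separated chain} in
$G$ consists of subgroups $A_k,B_k$ and definable subsets $U_k$ of $G$, for $k<\omega$,
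such that
\[
A_{k+1}\subseteq U_k\subseteq B_k\subseteq A_k
\quad\text{and}\quad [A_k:B_k]\text{ is infinite.}
\]
\end{defn}

A descending chain of definable subgroups, each of infinite index in its predecessor,
is an example: take $U_k=B_k=A_{k+1}$.

Fix a separated chain and an ordinal $\alpha$. Put $\TT=\des(\alpha)$ and
$\Omega={}^{<\omega}\omega$. Let $Z$ be the set of finitely supported functions
$z:\TT\times\Omega\to G$ with $z(\eta,\nu)\in A_{|\nu|}$ for all $\eta,\nu$. We call
$z_\nu=z(\cdot,\nu)$ the \emph{row $\nu$} of $z$.

\begin{defn}
Let $\nu\in\Omega$ and let $S\subseteq\TT$ be finite. A \emph{$(\nu,S)$-cube} is a
family $(z^\chi:\chi\subseteq S)$ for which there are $z\in Z$ and
$t\in A_{|\nu|}\setminus B_{|\nu|}$ such that $z^\chi$ results from $z$ by adding $t$
to the entries at $(\eta,\nu)$, $\eta\in\chi$.
\end{defn}

The Hales--Jewett theorem \cite{HJ} states that for a finite alphabet $\Sigma$ and
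$r<\omega$ there is $m$ such that every $r$-coloring of $\Sigma^m$ has a monochromatic
line. A line is obtained by fixing the letters outside a nonempty set $W$ of positions,
and placing one common letter, ranging over $\Sigma$, at all positions in $W$.

\begin{lemma}\label{ultra}
There is an ultrafilter $\UU$ on $Z$ such that every member of $\UU$ contains a
$(\nu,S)$-cube for all $\nu$ and $S$.
\end{lemma}

\begin{proof}
It suffices to show that the sets omitting some kind of cube generate a proper ideal.
Suppose that $Z=Y_1\cup\dots\cup Y_r$, where $Y_l$ contains no $(\nu_l,S_l)$-cube. Put
$V=\{\nu_1,\dots,\nu_r\}$ and $S=\bigcup S_l$. Let $\Sigma$ be the power set of
$S\times V$, and take $m$ from the Hales--Jewett theorem.

For each $\nu\in V$ choose $t_{\nu,1},\dots,t_{\nu,m}\in A_{|\nu|}$ with no nonempty
subsum in $B_{|\nu|}$. This is possible because each successive choice need avoid only
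finitely many cosets. To a word $(\chi_1,\dots,\chi_m)\in\Sigma^m$ associate the element
of $Z$ whose entry at $(\eta,\nu)$ is the sum of the $t_{\nu,i}$ with
$(\eta,\nu)\in\chi_i$. Some line is mapped into a single $Y_l$. As its variable letter
ranges over the subsets of $S_l\times\{\nu_l\}$, we obtain a $(\nu_l,S_l)$-cube in
$Y_l$, with $t=\sum_{i\in W}t_{\nu_l,i}$. This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\KK$ be a pseudo-elementary class. If some $N\in\KK$ defines an abelian group with
a separated chain, then $KC_\lambda(\KK)=\infty$ for every $\lambda\ge\aleph_1$. In
particular, $\KK$ is not controlled.
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma~\ref{criterion}. By Bernstein's construction,
partition ${}^\omega\omega$ into sets $C_m$, $m<\omega$, each of which meets every
nonempty perfect set.

Let $M\succeq N$. A \emph{vector} is a family $\bar b=(b_\nu:\nu\in\Omega)$ from
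$G(M)$. It is \emph{$m$-summable} if for each $\sigma\in C_m$ there is $y\in G(M)$ with
\[
y-\sum_{l\le k}b_{\sigma|l}\in U_k(M)\qquad\text{for all }k<\omega.
\]
A finite or infinite sequence of vectors $\bar b_0,\bar b_1,\dots$ is a \emph{path} if
each $\bar b_n$ is $2n$-summable and each $\bar b_{n+1}-\bar b_n$ is
$(2n+1)$-summable. These conditions are expressed by $L_{\infty,\aleph_1}$-formulas that
do not depend on $\alpha$. They use the countably many parameters defining $G$ and the
$U_k$, which we regard as part of the first tuple of a path.

Fix $\alpha$, and let $\TT$, $Z$ and $\UU$ be as above. Define sets of linear forms in a
row $x:\TT\to G$ by
\[
\Lambda_{2n}=\{x(\eta):|\eta|=n\},\qquad
\Lambda_{2n+1}=\{x(\eta)-x(\eta^-):|\eta|=n+1\}.
\]
The \emph{basic functions} from $Z$ to $G$ are
\[
\pi_{\eta,\nu}(z)=z(\eta,\nu)\qquad\text{and}\qquad
s_{\sigma,v}(z)=\sum_{k<\omega}v(z_{\sigma|k}),
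\]
where in the second case $\sigma\in C_m$ and $v\in\Lambda_m$ for the same $m$. The sum
is finite because $z$ has finite support. A function on $Z$ is \emph{finitary} if it
factors through finitely many basic functions.

Let $M$ be the substructure of $N^Z/\UU$ consisting of the classes of finitary
functions. (It is a limit ultrapower in the sense of Keisler \cite{K}.) Finitary
functions are closed under the pointwise application of any function $N^k\to N$. By the
Tarski--Vaught test, $M$ is therefore the reduct of an elementary substructure of
$N_1^Z/\UU$, for every expansion $N_1$ of $N$. Hence $N\preceq M\in\KK$. The elements of
$G(M)$ are represented by finitary functions from $Z$ to $G$.

Let $\bar a_\eta$ be the vector represented by $(\pi_{\eta,\nu}:\nu\in\Omega)$. For
every $z\in Z$ and every $k$,
\[
s_{\sigma,v}(z)-\sum_{l\le k}v(z_{\sigma|l})\in A_{k+1}\subseteq U_k.
\]
Thus $(\bar a_{\eta|0},\dots,\bar a_\eta)$ is a path for each $\eta\in\TT$.

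Assume toward a contradiction that $(\bar b_n:n<\omega)$ is a path with
$\bar b_0=\bar a_\rt$. Represent its coordinates by finitary functions $b_{n,\nu}$,
taking $b_{0,\nu}=\pi_{\rt,\nu}$. For each finitary function under discussion, fix a
finite list of basic functions through which it factors. Let $\TT_0\subseteq\TT$ be the
countable set of nodes that occur in the lists for the $b_{n,\nu}$. Then each
$b_{n,\nu}(z)$ depends only on the restriction of $z$ to $\TT_0\times\Omega$.

Say that $f:Z\to G$ \emph{reads row $\nu$ through} a set $\Lambda$ of forms if
$f(z)=f(z')$ whenever $z$ and $z'$ agree outside row $\nu$ and $v(z_\nu)=v(z'_\nu)$ for
all $v\in\Lambda$. Write $f\approx_\nu g$ if $f(z)-g(z)\in B_{|\nu|}$ for $\UU$-almost
all $z$. For $n<\omega$ and a finite set $E\subseteq\TT_0$ of nodes of length $n$,
consider the following properties of $\nu\in\Omega$.
\begin{enumerate}
\item[$(a)_{n,E}$] We have $b_{n,\nu}\approx_\nu f$ for some $f$ that reads row $\nu$
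through the forms $x(\eta)$ with $\eta\in E\cup(\TT\setminus\TT_0)$.
\item[$(b)_n$] We have $b_{n+1,\nu}-b_{n,\nu}\approx_\nu h$ for some $h$ that reads row
$\nu$ through a finite subset of $\Lambda_{2n+1}$.
\end{enumerate}

\medskip\noindent\textbf{Claim 1.} There are finite sets $E_n\subseteq\TT_0$ of nodes
of length $n$ such that, for each $r<\omega$, some $\nu$ satisfies $(a)_{n,E_n}$ and
$(b)_n$ for all $n\le r$.

\medskip\noindent\textbf{Claim 2.} If some $\nu$ satisfies $(a)_{n,E_n}$ and $(b)_n$
for all $n\le r$, then there is $\eta\in\TT$ of length $r$ with $\eta|n\in E_n$ for all
$n\le r$.

\medskip
As the $E_n$ are finite, the claims and K\"onig's lemma yield an infinite branch of
$\des(\alpha)$, which is absurd. It remains to prove the claims.

\medskip\noindent\emph{Proof of Claim 1.}
Say that $\pi_{\eta,\nu}$ \emph{uses} row $\nu$, that $s_{\sigma,v}$ uses the rows
$\sigma|k$ for $k<\omega$, and that a finitary function uses the rows used by the
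members of its list. A finitary function uses only finitely many rows of each length.

Call $\nu\conc i$ \emph{fresh} if it is not used by any $b_{n,\nu|l}$ with
$n,l\le|\nu|$. All but finitely many immediate successors of each node are fresh. Let
$\Theta\subseteq\Omega$ be the tree of nodes all of whose nonempty initial segments are
fresh. Its set $[\Theta]$ of branches is perfect. Each $C_m$ is nonmeager in every
nonempty open subset of $[\Theta]$, since a comeager subset of such an open set contains
a nonempty perfect set.

Let $\sigma\in[\Theta]\cap C_{2n}$, and let the finitary function $y$ witness the
summability of $\bar b_n$ along $\sigma$. As $U_k\subseteq B_k$, for every $k$ we have
\[
b_{n,\sigma|k}\ \approx_{\sigma|k}\ y-\sum_{l<k}b_{n,\sigma|l}.
\]
For $k>n$, freshness shows that no term of the sum uses row $\sigma|k$. For all large
$k$, the only members of the list for $y$ that use this row have the form
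$s_{\sigma,v}$, because any other branch occurring in the list eventually leaves
$\sigma$. These $v$ belong to $\Lambda_{2n}$, since $\sigma\in C_{2n}$. Let $E$ be the
finite set of those $\eta\in\TT_0$ for which $x(\eta)$ is among them. Then $\sigma|k$
satisfies $(a)_{n,E}$ for all large $k$.

Thus $[\Theta]\cap C_{2n}$ is covered by the closed sets
\[
\{\sigma\in[\Theta]:\sigma|k\text{ satisfies }(a)_{n,E}\text{ for all }k\ge k_0\}.
\]
There are only countably many of these, because $\TT_0$ is countable. So within any
nonempty open subset of $[\Theta]$, one of them has nonempty interior. Consequently
each node of $\Theta$ has an extension $\nu\in\Theta$ such that, for a single $E$, all
extensions of $\nu$ in $\Theta$ satisfy $(a)_{n,E}$.

The same argument applies to $\bar b_{n+1}-\bar b_n$ and $C_{2n+1}$, with $k>n+1$. It
shows that each node of $\Theta$ has an extension in $\Theta$ all of whose extensions
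in $\Theta$ satisfy $(b)_n$. Apply these two statements alternately for
$n=0,1,\dots$, each time extending the node last obtained. This produces the sets $E_n$
and proves Claim~1.

\medskip\noindent\emph{Proof of Claim 2.}
Fix functions $f_n,h_n$ witnessing $(a)_{n,E_n}$ and $(b)_n$ at $\nu$, for $n\le r$.
Let $S\subseteq\TT$ be a finite subtree that contains the root and every node occurring
in the finitely many forms through which the $h_n$ read row $\nu$. The congruences in
question all hold on a single member of $\UU$. By Lemma~\ref{ultra} they hold throughout
some $(\nu,S)$-cube $(z^\chi:\chi\subseteq S)$. Put
\[
\beta_n(\chi)=b_{n,\nu}(z^\chi)+B_{|\nu|}\ \in\ G/B_{|\nu|}.
\]

Call $\eta\in S$ \emph{essential for $\beta_n$} if
$\beta_n(\chi)\ne\beta_n(\chi\cup\{\eta\})$ for some $\chi\subseteq S$. Such an $\eta$
lies in $\TT_0$ by the choice of $\TT_0$. It also lies in $E_n\cup(\TT\setminus\TT_0)$,
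since $\beta_n(\chi)$ is the coset of $f_n(z^\chi)$. So every node essential for
$\beta_n$ lies in $E_n$, and $\beta_n(\chi)$ depends only on $\chi\cap E_n$. The root is
essential for $\beta_0$, because $b_{0,\nu}=\pi_{\rt,\nu}$ and the increment $t$ of the
cube is not in $B_{|\nu|}$. It now suffices to show that if $n<r$ and $\eta$ is
essential for $\beta_n$, then some immediate successor of $\eta$ is essential for
$\beta_{n+1}$.

Choose sets $\chi_0$ and $\chi'_0=\chi_0\cup\{\eta\}$ of nodes of $S$ of length $n$ on
which $\beta_n$ differs. Enlarge each of them by adding all immediate successors in $S$
of its members, and call the results $\chi$ and $\chi'$. We still have
$\beta_n(\chi)\ne\beta_n(\chi')$. A node of $S$ of length $n+1$ belongs to $\chi$
exactly when its predecessor does, and likewise for $\chi'$. Hence each form through
which $h_n$ reads row $\nu$ takes the same value at $z^\chi_\nu$ and $z^{\chi'}_\nu$.
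So $h_n(z^\chi)=h_n(z^{\chi'})$, which gives
\[
\beta_{n+1}(\chi)-\beta_n(\chi)=\beta_{n+1}(\chi')-\beta_n(\chi').
\]
Therefore $\beta_{n+1}(\chi)\ne\beta_{n+1}(\chi')$, and some member of
$\chi'\setminus\chi$ is essential for $\beta_{n+1}$. It has length $n+1$, so it is an
immediate successor of $\eta$. This proves Claim~2 and the theorem.
\end{proof}

The cardinal $\aleph_1$ cannot be lowered. An atomless Boolean algebra is an abelian
group under symmetric difference, and any strictly decreasing sequence of principal
ideals gives a separated chain. But the theory is $\aleph_0$-categorical, so its class
of models has $KC_{\aleph_0}=0$.

\section{Controllable theories}

We first list some sources of separated chains. Following \cite{PS}, a point of a dense
o-minimal structure is \emph{nontrivial} if, for some open interval $J$ containing it,
there is a definable continuous function from $J\times J$ to the structure that is
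strictly monotone in each variable.

\begin{cor}\label{examples}
A pseudo-elementary class $\KK$ has $KC_{\aleph_1}(\KK)=\infty$ if one of its members
interprets, with parameters, any of the following:
\begin{enumerate}
\item a nontrivial left-ordered group, and in particular an ordered field or a
nontrivially valued field;
\item an abelian group with a nondiscrete Hausdorff group topology that has a uniformly
definable basis at $0$;
\item a field $F$ that is imperfect, or has $F^\times/(F^\times)^n$ infinite for some
$n\ge1$;
\item a dense o-minimal structure with a nontrivial point.
\end{enumerate}
\end{cor}

\begin{proof}
We may take the member of $\KK$ to be $\aleph_1$-saturated. In each case we find a
separated chain.

(1) The center of the centralizer of a nonidentity element is a nontrivial definable
ordered abelian group. By saturation it has positive elements $g_j$, $j<\omega$, with
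$ng_{j+1}<g_j$ for all $n$. Let $A_k$ and $B_k$ be the convex subgroups generated by
$g_{2k}$ and $g_{2k+1}$ respectively, and let $U_k=[-g_{2k+1},g_{2k+1}]$.

(2) Let $V$ be a basic neighborhood of $0$ and let $r<\omega$. As $V$ is infinite, there
is a basic neighborhood $V'$ such that all sums of at most $r$ elements of $\pm V'$ lie
in $V$, and $r$ translates of $V'$ cannot cover $V$. By saturation one $V'$ works for
all $r$. Iterating, we obtain $V_0\supseteq V_1\supseteq\cdots$ such that
$\langle V_{j+1}\rangle\subseteq V_j$ and finitely many translates of $V_{j+1}$ cannot
cover $V_j$. Put $A_k=\langle V_{3k}\rangle$, $U_k=V_{3k+2}$ and
$B_k=\langle U_k\rangle$.

(3) Use the additive subgroups $F^{p^k}$, where $p$ is the characteristic, or the
multiplicative subgroups $(F^\times)^{n^k}$. In the first case each successive quotient
is a nonzero vector space over an infinite field. In the second it is a quotient of
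$F^\times/(F^\times)^n$ by a finite subgroup.

(4) By \cite[Theorem~1.1]{PS}, a nontrivial point of an $\aleph_1$-saturated o-minimal
structure lies in an infinite convex set that is a divisible ordered abelian group under
the restriction of a definable operation. If $e>0$ lies in this group, then $[0,e)$ with
addition modulo $e$ is a definable group. Its circular order topology satisfies (2).
\end{proof}

A stable theory has \emph{NDIDIP} if, for every elementary chain $(M_n:n<\omega)$, each
type nonorthogonal to an a-prime model over $\bigcup M_n$ is nonorthogonal to some $M_n$;
see \cite{LS3}. Recall that a theory without the finite cover property is stable.

\begin{theorem}\label{exact}
\begin{enumerate}
\item A complete theory of modules, over any ring, is controllable if and only if it is
superstable.
\item A countable complete theory with NDIDIP and without the finite cover property is
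controllable if and only if it is superstable.
\item The theory of an infinite field of finite dp-rank, in the language of rings, is
controllable if and only if the field is algebraically closed.
\end{enumerate}
In each case, if the theory is not controllable, then every nonempty pseudo-elementary
class of its models has $KC_{\aleph_1}=\infty$.
\end{theorem}

\begin{proof}
(1) We use three standard facts; see \cite{P,Z}. A module is superstable if and only if
it has no infinite descending chain of pp-definable subgroups with all successive
indices infinite. A module with the descending chain condition on pp-definable subgroups
is a direct sum of indecomposable pure-injective modules. Up to isomorphism there is
only a set of indecomposable pure-injectives.

The first fact and Theorem~\ref{main} settle the unsuperstable case. Suppose that the
theory is superstable. Choose a pure-injective model $N_0$, and let $\KK$ be the class of
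reducts of models of its elementary diagram. Each member of $\KK$ has the form
$N_0\oplus E$. Indices of pp-definable subgroups multiply over direct sums, and
$N_0\oplus E\equiv N_0$. So any such index that exceeds $1$ in $E$ is infinite in $N_0$.
By superstability, $E$ has the descending chain condition. Thus
$E\cong\bigoplus_UU^{(\kappa_U)}$, where $U$ ranges over a fixed set.

Replacing each $\kappa_U$ by $\min(\kappa_U,\lambda)$ does not change the
$L_{\infty,\lambda}$-theory of $N_0\oplus E$. A back-and-forth system is obtained by
keeping $N_0$ and the unchanged summands fixed, and matching fewer than $\lambda$ of the
other summands at a time. So $\KK$ is controlled.

(2) By \cite[Proposition~3.7(1) and Lemma~4.2]{LS3}, a model of a countable, stable,
unsuperstable theory with NDIDIP defines a descending chain of abelian groups with all
successive indices infinite. Only countably many parameters are involved, so every
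$\aleph_1$-saturated model defines such a chain. Every nonempty pseudo-elementary class
of models contains an $\aleph_1$-saturated one, and Theorem~\ref{main} applies.

Conversely, by \cite[Theorem~VI.5.3]{Sh}, a countable superstable theory without the
finite cover property has a nonempty pseudo-elementary class of models in which all
members of size greater than $2^{\aleph_0}$ are saturated. Saturated models of size at
least $\lambda$ are $L_{\infty,\lambda}$-equivalent, so that class is controlled.

(3) The uncountable algebraically closed fields are saturated, so their theories are
controllable. By Johnson's theorem \cite{J}, any other infinite field of finite dp-rank
is real closed or has a nontrivial definable henselian valuation.
Corollary~\ref{examples}(1) then applies to the $\aleph_1$-saturated models of its
theory.
\end{proof}

The hypothesis NDIDIP cannot be dropped from (2).

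\begin{example}
Let $T$ say that $E_n$, $n<\omega$, are equivalence relations, that $E_0$ has one class,
and that each $E_n$-class is the union of infinitely many $E_{n+1}$-classes. This theory
eliminates quantifiers, is unsuperstable, and does not have the finite cover property.
Let $\KK$ consist of the models in which, for each $n$, all $E_n$-classes are isomorphic.
This class is nonempty and pseudo-elementary, and we check that $KC_\lambda(\KK)\le2$.

Let $M\in\KK$ and let $f\in\FF_\lambda(M,M)$ have domain $A$. To each $E_n$-class meeting
$A$, attach the set of its $E_{n+1}$-subclasses that miss $A$. To each decreasing
$\omega$-sequence of classes meeting $A$, attach the set of points of its intersection
that lie outside $A$. The map $f$ pairs these sets with those defined from $f(A)$.

Suppose that $\Rank(f)\ge2$. If one of two paired sets has size less than $\lambda$,
extend $f$, with positive rank, to representatives of all its members. Their partners
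must exhaust the other set. So paired sets either have equal size below $\lambda$, or
both have size at least $\lambda$. Fix bijections in the first case, allow partial
matchings of size less than $\lambda$ in the second, and use fixed isomorphisms between
matched classes. The restrictions of the resulting maps to sets of size less than
$\lambda$ form a back-and-forth system containing $f$.
\end{example}

\end{document}
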